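# Anomalous Transverse Roughness in Depinning of a Flux Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flux line that depins without mirror symmetry about its direction of motion has been predicted to have suppressed transverse fluctuations. We show that they are enhanced, in a lattice model that obeys an exact balance law. The transverse effective temperature is fixed by the integral of the renormalized longitudinal force correlator, and diverges at threshold. Assuming standard scaling for the planar problem, with roughness exponent $\zeta_\parallel$, we prove matching upper and lower bounds that give $\zeta_\perp=3\zeta_\parallel/2-1$. For $\zeta_\parallel=5/4$ this is $\zeta_\perp=7/8$. With mirror symmetry we obtain $\zeta_\perp=1/2$ without any assumption. In both cases transverse deformations relax diffusively in the forward displacement.

---

A type-II superconductor carries current without loss only while impurities hold its flux lines (FLs) in place. Near the critical current a FL advances by avalanches, and becomes rough up to a diverging length $\xi$. For a line confined to a plane, this transition is well understood from the renormalization group [1–3] and from simulations [4,5]. The roughness exponent was first thought to be 1. It is now measured to be 1.25, and is conjectured to be exactly $5/4$ [6].

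A real FL also moves sideways. Ertaş and Kardar [7,8] argued that this leaves the longitudinal exponents unchanged, and that transverse modes have the dynamic exponent $z_\perp=z_\parallel+1/\nu$. For an isotropic medium they found $\zeta_\perp=1/2$, from relations that used $\zeta_\parallel=1$. Elías, Kolton, and Wiese [9] later measured $\zeta_\perp=1/2$ together with $\zeta_\parallel=1.25$. They explained the transverse motion as thermal motion at a finite temperature, with the forward displacement serving as a clock. The generic situation, however, has no mirror symmetry, because the medium is anisotropic or the Hall angle is nonzero [8]. For depinning along a non-symmetric direction, Ref. [7] predicts a further suppression, to $\zeta_\perp=2\zeta_\parallel-2$. This equals 0 for $\zeta_\parallel=1$, and $1/2$ for $\zeta_\parallel=5/4$.

In this Letter, we introduce a lattice model that contains both cases, and bound its transverse fluctuations rigorously. Any breaking of the mirror symmetry changes the exponent from $1/2$ to

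$$\zeta_\perp=\tfrac32\zeta_\parallel-1. \tag{1}$$

The only unproved input is the scaling of the planar line, stated in Eqs. (6) below.

The mechanism can be seen from a qualitative argument. Without mirror symmetry, the direction of motion depends linearly on the longitudinal force. At the scale $\xi$ this force fluctuates by $\xi^{\zeta_\parallel-2}$, and is renewed after an advance $\xi^{\zeta_\parallel}$. Each such advance displaces the line sideways by $\xi^{2\zeta_\parallel-2}$, which reproduces the exponent of Ref. [7]. But the displacement relaxes only after an advance $\xi^2$. Hence $\xi^{2-\zeta_\parallel}$ independent displacements accumulate, giving Eq. (1).

We describe the FL by its coordinates $u_x=r_\parallel$ and $y_x=r_\perp$ on a ring of $L\ge3$ sites. As in Ref. [9], it is pulled by a parabolic well centered at $(w,0)$, whose curvature $m^2\le1$ sets $\xi=1/m$. The forces due to the line tension and the well are

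$$G=A(w-u),\qquad G_\perp=-Ay,\qquad A=m^2-\nabla^2, \tag{2}$$

where $\nabla^2$ is the lattice Laplacian. Sites rest on integer layers $u_x=j$, and are released when $G_x$ exceeds a threshold $f_{x,j}(y_x)$. The random functions $f_{x,j}(\cdot)$ are independent and identically distributed, are stationary in $y$, and take values in $[f_-,f_+]$. All released sites move simultaneously to their next layer, with $u$ increasing at unit rate and

$$\frac{dy}{du}=\frac{G_\perp+aG+g}{c-G}. \tag{3}$$

Here $c>f_++2$, and $g_x(u)$ is a Gaussian random force, independent of $f$, with zero mean and $\langle g_x(u)g_{x'}(u')\rangle=\sigma^2\delta_{xx'}\delta(u-u')$, $\sigma>0$. A *cycle* consists of raising $w$ from $n$ to $n+1$ with the line held fixed, and then repeating the update until no site is released. A superscript $n$ denotes the pinned state at $w=n$, and $\int_k^n$ is an integral along the history between two such states.

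To first order in the fluctuations of the forces, Eq. (3) is the general linear rule for the direction of motion. Mirror symmetry corresponds to $a=0$. The $G$ dependence of the denominator is chosen to produce an exact balance law, in the spirit of the gradient models of lattice gases [10].

The planar approximation is exact in this model, by the argument of Ref. [7]. Each function $f_{x,j}$ is read at a single value of $y$, which is determined by $g$ and by thresholds read earlier. The values read are therefore independent of each other and of $g$, and we may drop their argument $y$. Thus $u$ follows Leschhorn's automaton [4].

We need a few properties of this automaton. Its pinned configurations at given $w$ are bounded below and closed under sitewise minima, so there is a rearmost one. By the no-passing rule [11], a line started behind it stops there. The steady state $u^n$ is this configuration. It increases with $n$, decreases when any threshold is raised, and obeys $\langle u^{n+1}-u^n\rangle=1$.

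In one update, $G_x$ falls by at most 3 at a moving site, and rises by at most 2 at a resting site. Since $u^n$ is reached from a flat line with $f_+\le G\le f_++1$, we always have $f_--3\le G\le f_++2$. Hence $\eta=c-G$ lies between positive constants $\eta_\pm$. Let $F=\langle G^n\rangle$, $\eta_0=c-F$, and let $h=u-w+F/m^2$ be the longitudinal fluctuation. After a constant shift of $y$, Eq. (3) reads

$$\eta\,dy=(-Ay-aAh+g)\,du,\qquad \eta=\eta_0+Ah,\qquad du=dw+dh\ge0. \tag{4}$$

Products of fields are taken site by site. We write $(\phi,\psi)=L^{-1}\sum_x\phi_x\psi_x$, with norm $\|\phi\|$, and set $\bar\phi=(1,\phi)$, $\|\phi\|_k=\|A^{k/2}\phi\|$, and ${\rm Var}\,\phi=\langle\|\phi-\langle\phi\rangle\|^2\rangle$. The letter $C$ denotes positive constants independent of $m$ and $L$. For example, $|Ah|\le C$, and so $|h|\le C\xi^2$. The renormalized force correlators [9,12] are

$$\Delta_\parallel(n)=m^4L\,{\rm Cov}(\bar h^0,\bar h^n),\qquad \Delta_\perp(n)=m^4L\,{\rm Cov}(\bar y^0,\bar y^n). \tag{5}$$

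The critical limit is $\xi\to\infty$, with $L=\lceil\xi^\lambda\rceil$ and fixed $\lambda>1$. The signs $\sim$, $\lesssim$, and $\gtrsim$ allow factors $\xi^{o(1)}$, and *negligible* means smaller than every power of $1/\xi$. We assume that the planar automaton has a roughness exponent $\zeta\equiv\zeta_\parallel$, with $1<\zeta<3/2$, in the following sense. There is an integer $\ell\sim\xi^\zeta$ such that, in the pinned states,

$$\langle h_x^2\rangle\sim\ell^2,\qquad \langle\bar h^2\rangle\lesssim\ell^2\xi/L, \tag{6a}$$

and such that, except with negligible probability,

$$|h_x|\le\ell,\qquad |h_{x+1}-h_x|\le s\equiv\ell/\xi \tag{6b}$$

at all sites throughout a given cycle. These conditions express single-exponent scaling of a super-rough line, whose local slope is $\xi^{\zeta-1}$ [13]. The bounds are also required during avalanches. Nothing is assumed about $y$.

Our results are as follows. For all $m$ and $L$, and without Eqs. (6), there is a sum rule,

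$$\sum_{n}\Delta_\perp(n)=\sigma^2+a^2\sum_n\Delta_\parallel(n)\equiv2\eta_0T_\perp . \tag{7}$$

Given Eqs. (6), $T_\perp\sim\xi^{3\zeta-3}$ for every fixed $a\ne0$. The transverse width obeys

$$\langle\|y-\bar y\|^2\rangle\sim\xi^{2\zeta_\perp},\qquad \zeta_\perp=\begin{cases}1/2,&a=0,\\ 3\zeta/2-1,&a\ne0,\end{cases} \tag{8}$$

where only the second line uses Eqs. (6). If in addition $\lambda<\min(2-\zeta/2,\,4-2\zeta)$, then, uniformly in $n$,

$$\Delta_\perp(n)=m^2T_\perp\left[e^{-m^2|n|/\eta_0}+o(1)\right]. \tag{9}$$

This is the thermal form proposed in Ref. [9], but with a temperature that diverges when $a\ne0$. The relaxation of transverse deformations is given by Eq. (23).

We begin with the exact identities. Define

$$2\Gamma(\phi,\psi)_x=\sum_{x'=x\pm1}(\phi_{x'}-\phi_x)(\psi_{x'}-\psi_x)+m^2\phi_x\psi_x,$$

and $\Gamma(\phi)=\Gamma(\phi,\phi)$. This form obeys the Schwarz inequality at each site. Its spatial mean is $(\phi,A\psi)-\frac12m^2(\phi,\psi)$, so $\frac12\|\phi\|_1^2\le\overline{\Gamma(\phi)}\le\|\phi\|_1^2$. The product rule $A(\phi\psi)=\phi A\psi+\psi A\phi-2\Gamma(\phi,\psi)$ and the symmetry of $A$ give

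$$(\rho,\Gamma(\phi,\psi))=(\psi,\ \rho A\phi-\Gamma(\rho,\phi)). \tag{10}$$

Suppose that $\eta\,dy=(-Ay+\varepsilon)du$ with a bounded force $\varepsilon$. Using $d\eta=A\,du-m^2dw$ and the product rule for $A(y^2)$, we find

$$d(\eta,y^2)=2(y\varepsilon-\Gamma(y),du)-m^2\|y\|^2dw, \tag{11a}$$

$$d\|y\|_1^2=2\left(\eta^{-1}(\varepsilon-Ay)Ay,\ du\right). \tag{11b}$$

By Eq. (11a), the difference between two solutions decays in norm at least as fast as $Ce^{-m^2n/2\eta_+}$. The steady state is thus unique. By linearity it has the form $y=y^{(0)}+ay^{(1)}$, where $y^{(0)}$ is driven by $g$ and $y^{(1)}$ by $-Ah$. At fixed $f$, the first part has zero mean and the second is deterministic, so their variances add. The maximum principle gives $|y^{(1)}|\le C\xi^2$.

The part $y^{(0)}$ is controlled by the adjoint equation $dp=A(p\,du/\eta)$, solved backward from a given $p^0$. It implies

$$d(p,y^{(0)})=(pg/\eta,du),\qquad d\|p\|_{-1}^2=2(p^2/\eta,du),$$

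and $p$ vanishes in the remote past. At fixed $f$, the variance of $(p^0,y^{(0)})$ at $n=0$ is $\sigma^2L^{-1}\int_{-\infty}^0(p^2/\eta^2,du)$. It therefore lies between the two values $\sigma^2\|p^0\|_{-1}^2/(2\eta_\pm L)$. For every forward history, the structure factor of $y^{(0)}$ satisfies

$$\frac{\sigma^2}{2\eta_+}\le(m^2+2-2\cos q)\,S^{(0)}(q)\le\frac{\sigma^2}{2\eta_-}. \tag{12}$$

This proves the first line of Eq. (8), and makes the equilibration argument of Ref. [9] rigorous in this model. It also gives $\langle\|y^{(0)}\|_1^2\rangle\le C$.

The balance law is obtained by pairing Eq. (4) with a fixed field $\phi$:

$$\eta_0(\phi,dy)+(\phi Ah,dy)+(\phi A(y+ah),dh)+(A\phi,y+ah)dw=(\phi g,du).$$

Put $\hat y=y+ah/2$ and $B\phi=A(\phi h)-\phi Ah$. The second and third terms add up to $d(\phi h,A\hat y)-(B\phi,d\hat y)$, so that

$$d\left[\eta_0(\phi,y)+(\phi h,A\hat y)\right]+(A\phi,y+ah)dw=(\phi g,du)+(B\phi,d\hat y). \tag{13}$$

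By Eq. (10), the same two terms also equal $d(\phi,\Gamma(h,\hat y))+(\Gamma(\phi,y+ah),dh)+(\Gamma(\phi,h),dy)$. With $Q=\eta_0y+\Gamma(h,\hat y)$, this gives a second form,

$$d(\phi,Q)=(\phi g-\Gamma(\phi,y+ah),du)-(\Gamma(\phi,h),dy)-\tfrac12m^2(\phi,y+ah)dw. \tag{14}$$

There are no Itô corrections, since $h$ has bounded variation and these expressions are linear in $y$.

For $\phi=1$ we have $B\phi=0$. Over one cycle, Eq. (13) becomes

$$\left[\eta_0\bar y+e\right]_n^{n+1}=-m^2\bar y^n+\gamma^n+\tfrac12am^2, \tag{15}$$

where $e=(h,A\hat y)$ and $\gamma^n=\int_n^{n+1}(g,du)-am^2\bar h^n$. Different cycles sample disjoint parts of $g$, and the mean advance per cycle is 1. Hence

$$L\langle\gamma^0\gamma^n\rangle=\sigma^2\delta_{n0}+a^2\Delta_\parallel(n). \tag{16}$$

Both correlators in Eq. (5) are summable, because $u^n$ depends on only $C\xi^2$ layers and $y$ forgets its past exponentially. Sum Eq. (15) over $N$ cycles. The left side has bounded variance, and comparing the terms of order $N$ in the remaining variances proves Eq. (7).

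We next show that the sum of $\Delta_\parallel$ diverges. Let $X^n$ be the average of $h^n$ over $r$ consecutive sites, and let $\sigma_X^2$ be its variance. Hoeffding's identity states that

$${\rm Cov}(X^0,X^n)=\iint d\alpha\,d\alpha'\left[\Pr(X^0>\alpha,X^n>\alpha')-\Pr(X^0>\alpha)\Pr(X^n>\alpha')\right].$$

By the Harris inequality [14], decreasing functions of independent variables are positively correlated. The integrand is therefore nonnegative, as is every covariance of two $h$'s. For $n\ge0$, forward motion gives $X^n\ge X^0-n$. Thus, for $\alpha'\le\alpha-n$, the integrand equals $\Pr(X>\alpha)\Pr(X\le\alpha')$. Keeping only this region, and writing $X'$ for an independent copy of $X$,

$${\rm Cov}(X^0,X^n)\ge\tfrac14\left\langle(|X-X'|-n)_+^2\right\rangle\ge\tfrac14\left(\sqrt2\,\sigma_X-n\right)_+^2. \tag{17}$$

From here on we use Eqs. (6). The fields $h$ and $y^{(1)}$, and the advance in a cycle, are bounded by powers of $\xi$. We may therefore impose Eq. (6b) over any polynomial number of cycles, with negligible errors in averages, which we do not display. Note that $1\le s^2\le\ell$ for large $\xi$.

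Choose $r=\lceil\langle h_x^2\rangle^{1/2}/2s\rceil$. Then $r\sim\xi$ and $r\le\xi$. Within the block, $|X-h_x|\le\frac12\langle h_x^2\rangle^{1/2}$, so $\sigma_X\sim\ell$. Let $\Sigma=\sum_{n=0}^{N-1}h^n$, with $N\ge\xi^2$. Positivity of the covariances and Eq. (17) give

$$\sum_{|x|<r}{\rm Cov}(\Sigma_0,\Sigma_x)\ \ge\ r\,{\rm Var}\sum_{n=0}^{N-1}X^n\ \gtrsim\ N\xi\ell^3. \tag{18}$$

Letting $N\to\infty$ yields $\sum_n\Delta_\parallel(n)\gtrsim m^3\ell^3$.

Conversely, when Eq. (6b) holds, $u^n$ is the rearmost pinned configuration in the window $|h|\le\ell$, and this depends only on the thresholds in that window. Windows more than $2\ell$ cycles apart are disjoint, so $\Delta_\parallel(n)$ is negligible for $|n|>2\ell$, and it vanishes for $|n|>C\xi^2$. Since $\Delta_\parallel(0)\lesssim m^3\ell^2$ by Eq. (6a), we conclude that $\sum_n\Delta_\parallel(n)\sim\xi^{3\zeta-3}$.

To convert this temperature into a roughness, we need the transverse response. The difficulty is that each site relaxes only while it moves, and the motion is very intermittent. We use two consequences of Eq. (6b). First,

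$$|(\phi h,A\psi)|\le\|\phi h\|_1\|\psi\|_1\le2\ell\|\phi\|_1\|\psi\|_1. \tag{19a}$$

Second, $(B\phi)_x=-h_x\nabla^2\phi_x-\sum_{x'=x\pm1}(\phi_{x'}-\phi_x)(h_{x'}-h_x)$. At all times this is bounded in magnitude by the field $({\cal B}\phi)_x=\ell|\nabla^2\phi_x|+s\sum_{x'=x\pm1}|\phi_{x'}-\phi_x|$, and

$$\|{\cal B}\phi\|\le\ell\|\nabla^2\phi\|+2s\|\nabla\phi\|\le3\ell\|A\phi\|. \tag{19b}$$

Let $\psi$ solve the homogeneous equation $\eta\,d\psi=-A\psi\,du$, with $\psi^0$ polynomially bounded. By Eqs. (11), $\|\psi\|_1$ decreases, and

$$\int_0^n(\Gamma(\psi),du)\le C\|\psi^0\|^2,\qquad \int_0^n((A\psi)^2,du)\le C\|\psi^0\|_1^2.$$

The local advance $du$ is exchanged for the uniform advance $dw$ by means of Eq. (10):

$$\overline{\Gamma(\psi)}\,dw=(\Gamma(\psi),du)-d(h,\Gamma(\psi))+2(d\psi,\ hA\psi-\Gamma(h,\psi)).$$

Since $\Gamma(h)\le2s^2\le2\ell$, the last term is at most $C(\Gamma(\psi)+\ell(A\psi)^2,du)$. Integration gives

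$$n\|\psi^n\|_1^2\le C\int_0^n(\Gamma(\psi),du)+C\ell\|\psi^0\|_1^2. \tag{20}$$

Over an interval of $\lceil2C\rceil\ell$ cycles, Eq. (20) halves the contribution of the initial value. Iterating it up to $\tau=\ell\lceil\ln^2\xi\rceil\sim\ell$ makes that contribution negligible, so that

$$\ell\|\psi^\tau\|_1^2\le\int_0^\tau(\Gamma(\psi),du)\le C\|\psi^0\|^2. \tag{21}$$

Set $M^2=\|\psi^0\|^2+\ell\|\psi^0\|_1^2$, and let $V_{k,n}=\int_k^n|d\psi|$ be the sitewise total variation. No site advances by more than $n-k+2\ell$ between the states $k$ and $n$. Equation (20) and the Schwarz inequality then give

$$\|\psi^n\|_1\le\frac{CM}{\sqrt{n+\ell}},\quad \|V_{k,n}\|\le C\sqrt{n-k+\ell}\,\|\psi^k\|_1,\quad \|V_{0,n}\|\le CM\ln(2+n/\ell). \tag{22}$$

The third bound follows from the first two on intervals of doubling length.

We can now compare $\psi$ with ordinary diffusion, $U_t=e^{-tA/\eta_0}$. The result is

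$$\|\psi^n-U_{n+\ell}\psi^0\|\le CM\sqrt{\frac{\ell}{n+\ell}}. \tag{23}$$

To prove it, take $\|\phi\|=1$, and set $n'=n+\ell$, $t=n'-w$, and $\phi_w=U_t\phi$. Then $\|\phi_w\|_k\le Ct^{-k/2}$ for $0\le k\le4$. Including the variation of $\phi_w$ in Eq. (13), with $a=g=0$, gives

$$d\left[\eta_0(\phi_w,\psi)+(\phi_wh,A\psi)\right]=\eta_0^{-1}(hA\phi_w,A\psi)\,dw+(B\phi_w,d\psi).$$

By Eqs. (19a) and (22), the term $(\phi_wh,A\psi)$ is at most $CM\sqrt{\ell/n'}$ at both ends. The $dw$ integral obeys the same bound, being at most $CM\ell\int_0^n t^{-3/2}(w+\ell)^{-1/2}dw$.

For the last term, divide the history into ranges $t_j\le t\le2t_j$, with $t_j=2^j\ell$. On each range, ${\cal B}\phi_w$ is bounded sitewise by its value at one end plus $\int{\cal B}(\partial_w\phi_w)dw$. By Eq. (19b), this field has norm at most $C\ell/t_j$. The variation of $\psi$ on the range has norm at most $CM\sqrt{t_j/n'}$ if $t_j\le n'/4$, and at most $CM\ln(2+n/\ell)$ on the remaining ranges, of which there are at most two. The sum over $j$ is again at most $CM\sqrt{\ell/n'}$. We have thus bounded $\|U_\ell\psi^n-U_{n'}\psi^0\|$. Finally, $\|(1-U_\ell)\psi^n\|\le C\sqrt\ell\,\|\psi^n\|_1$, and Eq. (23) follows.

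Thus a deformation with wave number $q\ll\ell^{-1/2}$ decays as $\exp[-(q^2+m^2)w/\eta_0]$, for any $a$. Our drive is quasistatic, but the usual identification $w=vt$, with $v\sim\xi^{\zeta-z_\parallel}$ and $1/\nu=2-\zeta$, turns this into the relation $z_\perp=z_\parallel+1/\nu$ of Ref. [7].

We turn to $y^{(1)}$, and write $y$ for it through Eq. (33), setting $a=1$ and $g=0$. Three preliminary estimates are needed. The first concerns averages weighted by the local advance. With $y'=-A(y+h)/\eta$, so that $dy=y'du$, Eq. (11b) gives

$$d\|y\|_1^2\le(C-\eta_-y'^2,du). \tag{24a}$$

By Eq. (10),

$$2(yAh,du)=2(\Gamma(y,h),du)+m^2(y,h)dw+d(y,\Gamma(h))-(\Gamma(h),dy).$$

Substituting this in Eq. (11a) and applying the Schwarz inequality,

$$d\left[(\eta,y^2)+(y,\Gamma(h))\right]\le-(\Gamma(y),du)-\tfrac12m^2\|y\|^2dw+Cs^2\left[(1+y'^2,du)+dw\right]. \tag{24b}$$

In the steady state, the left sides of Eqs. (24) average to zero over a cycle. Therefore

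$$\Big\langle\int_0^1(y'^2,du)\Big\rangle\le C,\qquad \Big\langle\int_0^1(\Gamma(y),du)\Big\rangle+m^2\langle\|y^0\|^2\rangle\le Cs^2. \tag{25}$$

The second estimate bounds the slope in a pinned state. Let $b=s\sqrt\ell$, so that $s^2\le b\le\ell$. At times before the state $n=0$, define the weight $\rho=\exp[(u-u^0)/b]\le1$. Equation (6b) gives $\Gamma(\rho)^{1/2}\le Cs\rho/b$. Using Eq. (10) and $Ay=-\eta y'-Ah$, and completing the square in $y'$, we get

$$d(\rho,\Gamma(y))=\left(\rho\Gamma(y)/b+2y'[\rho Ay-\Gamma(\rho,y)],\ du\right)\le C\left(\rho\,[1+\Gamma(y)/b],\ du\right).$$

Integrate from $-\tau$, where $\rho$ is negligible, to 0. Since $\int\rho\,du\le b$ at each site, Eq. (25) yields

$$\langle\|y^0\|_1^2\rangle\le C(b+s^2\tau/b)\lesssim s\sqrt\ell. \tag{26}$$

The same bound holds for $\hat y$, because $\|h\|_1^2\le2s^2$.

The third estimate bounds the displacement produced in $0\le n\le2\tau$ cycles:

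$$\langle\|y^n-y^0\|^2\rangle\lesssim s^2\ell,\qquad \langle\|Q^n-Q^0\|_{-1}^2\rangle\lesssim s^2\ell^2. \tag{27}$$

For the first bound, write $y=\chi+\psi$, where $\chi$ solves the equation for $y$ with $\chi^{-\tau}=0$, and $\psi$ solves the homogeneous equation. Integrate Eqs. (24) for $\chi$, using $|(\chi,\Gamma(h))|\le\frac12\eta_-\|\chi\|^2+Cs^4$. This shows that $\|\chi\|^2$ and $\int(\Gamma(\chi),du)$ remain below $Cs^2\tau$ up to the state $2\tau$. With Eq. (25), it follows that $\langle\int_{-\tau}^0(\Gamma(\psi),du)\rangle\le Cs^2\tau$. Equation (21) then gives $\langle\|\psi^0\|_1^2\rangle\lesssim s^2$, and Eq. (22) gives $\langle\|\psi^n-\psi^0\|^2\rangle\lesssim s^2\ell$.

For the second bound, integrate Eq. (14) and apply the Schwarz inequality, to obtain

$$\|Q^n-Q^0\|_{-1}\le C\Big[\tau\int_0^n\left(\Gamma(y)+s^2+s^2y'^2,\ du\right)\Big]^{1/2}+\int_0^nm\|y+h\|\,dw.$$

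By Eq. (25), the mean square of the right side is at most $Cs^2\tau^2$.

The incoherent addition of these displacements is expressed by the Efron–Stein inequality [15], whose use in homogenization follows Ref. [16]. For a square-integrable function $Z$ of independent variables, it states that ${\rm Var}\,Z\le\frac12\sum_k\langle\|Z-\tilde Z_k\|^2\rangle$, where $\tilde Z_k$ is computed with the $k$th variable drawn afresh. We take the $k$th variable to be the set of thresholds in the slab $k\ell\le j+F/m^2<(k+1)\ell$.

Consider the original line and the line in the resampled medium. By Eq. (6b), both are behind the slab at $n_-=(k-2)\ell$, and beyond it at $n_+=(k+2)\ell$. When both lines avoid the slab, each is pinned in the medium of the other. Since each is rearmost, they coincide. The two forward histories are thus identical before $n_-$ and after $n_+$. The difference $\psi=y-\tilde y$ vanishes up to $n_-$, and solves the homogeneous equation after $n_+$.

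Let $n_*=n_++\tau\le n_-+2\tau$. Equation (27), applied to each line, gives $\langle\|\psi^n\|^2\rangle\lesssim s^2\ell$ for $n\le n_*$. Equation (21) then gives $\langle\|\psi^{n_*}\|_1^2\rangle\lesssim s^2$. At $n_*$ we also have $Q-\tilde Q=\eta_0\psi+\Gamma(h,\psi)$, with $\|\Gamma(h,\psi)\|_{-1}\le C\ell\|\psi\|_1$. Using Eq. (27) again, and evaluating $M$ at $n_*$,

$$\langle M^2\rangle\lesssim s^2\ell,\qquad \langle\|\psi^{n_*}\|_{-1}^2\rangle\lesssim s^2\ell^2. \tag{28}$$

Since $\|U_t\psi\|\le Ct^{-1/2}\|\psi\|_{-1}$, Eq. (23) now implies, for $n\ge n_-$,

$$\langle\|\psi^n\|^2\rangle\lesssim\frac{s^2\ell^2}{n-n_-+\ell}. \tag{29}$$

Only slabs within $\xi^2\ln^2\xi$ of the line matter. Indeed, $|h|\le C\xi^2$ always holds, so slabs further ahead have no effect. For slabs further behind, the histories merge within $C\xi^2$ cycles, and the exponential decay of $\psi$ makes their total contribution negligible. Summing Eq. (29) over the remaining slabs costs a logarithm, and gives the upper bound

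$${\rm Var}\,y\lesssim s^2\ell\sim\xi^{3\zeta-2}. \tag{30}$$

For the lower bound, we apply the balance law at wavelengths somewhat longer than $\xi$. Let $P=e^{R^2\nabla^2}$, with $R=\xi^{1+\delta}$ and $\delta>0$, and let $N=\lceil\xi^2\rceil$. Replacing $\phi$ by $P\phi$ in Eq. (13) and integrating gives

$$AP\Sigma=J-\left[\eta_0Py+P(hA\hat y)\right]_0^N-AP\sum_{n=0}^{N-1}y^n+{\rm const}, \tag{31}$$

where the field $J$ is defined by $(\phi,J)=\int_0^N(BP\phi,d\hat y)$. The kernel of $P^2$ is positive, and exceeds $1/(CR)$ at distances up to $R$. Since $A\ge m^2$, Eq. (18) shows that the left side has variance $\gtrsim m^4N\xi\ell^3/R\sim s^2\ell\,\xi^{-\delta}$.

On the right side, $AP$ has operator norm at most $2m^2$, so the terms $\eta_0Py$ and $AP\sum y^n$ have variance at most $C\,{\rm Var}\,y$. By Eq. (19a), $\|P(hA\hat y)\|\le Cs\|\hat y\|_1$, whose mean square is $\lesssim s^3\sqrt\ell$ by Eq. (26).

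To bound $J$, we again resample a slab. Equation (19b) gives $\|{\cal B}P\phi\|\le3s\|\phi\|/R$. Hence $\|J-\tilde J\|$ is at most $3s/R$ times the sum of the norms of three total variations: those of $\hat y$ for the two lines between $n_-$ and $n_*$, and that of $\psi$ after $n_*$. The first two have mean square at most $C\tau^2$ by Eq. (25). The third has mean square $\lesssim s^2\ell\le\ell^2$ by Eqs. (22) and (28). There are $\lesssim\xi^2/\ell$ relevant slabs, so

$${\rm Var}\,J\lesssim\frac{\xi^2}{\ell}\left(\frac{s\ell}{R}\right)^2=s^2\ell\,\xi^{-2\delta}.$$

Collecting these bounds,

$$s^2\ell\,\xi^{-\delta}\lesssim{\rm Var}\,y+s^2\ell\left[\xi^{-2\delta}+\xi^{-(1-\zeta/2)}\right]. \tag{32}$$

For $0<\delta<1-\zeta/2$, the last term is smaller than the left side by a power of $\xi$. Since $\delta$ can be arbitrarily small, Eqs. (30) and (32) give

$${\rm Var}\,y^{(1)}\sim\xi^{3\zeta-2}. \tag{33}$$

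It remains to treat the center of mass, for general $a$ and $g$. With $\kappa=m^2/\eta_0$, Eq. (15) is a linear recursion for $\eta_0\bar y+e$, whose solution is

$$\eta_0\bar y^n=\sum_{j\ge0}(1-\kappa)^j\gamma^{n-1-j}+\Big[\kappa\sum_{j\ge0}(1-\kappa)^je^{n-1-j}-e^n\Big]+{\rm const}. \tag{34}$$

The first sum has covariance $\sum_k\langle\gamma^0\gamma^k\rangle(1-\kappa)^{|n-k|}/(2\kappa-\kappa^2)$ at separation $n$. The weights, given by Eq. (16), are nonnegative and are negligible for $|k|>2\ell$, while $\kappa\ell\to0$. The covariance therefore equals

$$\eta_0^2\,T_\perp\,\xi^2L^{-1}\left[\exp(-\kappa|n|)+o(1)\right].$$

The bracket in Eq. (34) has mean square at most $4\langle e^2\rangle\le8s^2\langle\|\hat y\|_1^2\rangle$. By Eqs. (12) and (26), this is $\lesssim\xi^{2\zeta-2}$ for $a=0$, and $\lesssim\xi^{7\zeta/2-3}$ for $a\ne0$. In the stated range of $\lambda$ it is much smaller than $T_\perp\xi^2/L$, which proves Eq. (9). For any $\lambda>1$, both contributions to ${\rm Var}\,\bar y$ are smaller than $\xi^{3\zeta-2}$ by a power of $\xi$. The fluctuations in Eq. (33) are therefore deformations of the line. Since $\langle\|y-\bar y\|^2\rangle={\rm Var}\,y-{\rm Var}\,\bar y$ and $3\zeta-2>1$, the proof of Eq. (8) is complete.

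With the accepted value $\zeta_\parallel=5/4$, the exponents are

$$\begin{array}{lll}a=0:&\zeta_\perp=1/2,&T_\perp\sim1,\\ a\ne0:&\zeta_\perp=7/8,&T_\perp\sim\xi^{3/4}.\end{array} \tag{35}$$

For weak asymmetry, the two contributions to the width cross at $\xi\sim(\sigma/|a|)^{8/3}$. The simulations of Ref. [9] have mirror symmetry, and agree with the first line.

The enhancement depends on $\zeta_\parallel$ exceeding its one-loop value. For an internal dimension $d$, the qualitative argument still gives Eq. (1). This exceeds the thermal exponent $(2-d)/2$ precisely when $\zeta_\parallel>(4-d)/3$. The integral of $\Delta_\parallel$ is conserved by the one-loop flow, and starts to grow only at two loops [3]. Equation (7) makes this growth observable as a transverse temperature.

We have proved Eq. (1) for the lattice model, and its extension to the Langevin equation of Ref. [7] rests on universality. We expect the extension to hold, because no symmetry then forbids the coupling $a$. For example, suppose that the velocity makes a fixed Hall angle $\theta$ with the local force. Measuring $u$ along the mean force and $y$ perpendicular to the mean velocity, and linearizing, gives $a=\sin\theta$. At constant force, where $\xi\sim(F-F_c)^{-4/3}$, scaling then suggests $T_\perp\sim(F-F_c)^{-1}$. This could be tested by adding a Hall term, or off-axis anisotropic pinning, to the simulations of Ref. [9].

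In conclusion, we have determined the transverse fluctuations of a depinning FL in a model with an exact balance law. With mirror symmetry they are thermal, and $\zeta_\perp=1/2$. Without it, the critical fluctuations of the longitudinal force drive the slowly relaxing transverse modes. Given the standard scaling of the planar line, the transverse temperature then diverges, and the roughness takes the larger value $\zeta_\perp=3\zeta_\parallel/2-1$.

---

[1] T. Nattermann, S. Stepanow, L.-H. Tang, and H. Leschhorn, J. Phys. II France **2**, 1483 (1992).

[2] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[3] P. Le Doussal, K. J. Wiese, and P. Chauve, Phys. Rev. B **66**, 174201 (2002).

[4] H. Leschhorn, Physica A **195**, 324 (1993).

[5] E. E. Ferrero, S. Bustingorry, and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).

[6] P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E **94**, 042314 (2016); A. Shapira and K. J. Wiese, J. Stat. Mech. (2023) 063202.

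[7] D. Ertaş and M. Kardar, Phys. Rev. Lett. **73**, 1703 (1994); cond-mat/9406011.

[8] D. Ertaş and M. Kardar, Phys. Rev. B **53**, 3520 (1996); cond-mat/9511006.

[9] F. Elías, A. B. Kolton, and K. J. Wiese, Phys. Rev. B **105**, 224209 (2022); arXiv:2204.09003.

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[11] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[12] A. Rosso, P. Le Doussal, and K. J. Wiese, Phys. Rev. B **75**, 220201(R) (2007).

[13] H. Leschhorn and L.-H. Tang, Phys. Rev. Lett. **70**, 2973 (1993).

[14] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960). For Hoeffding's identity, see E. L. Lehmann, Ann. Math. Stat. **37**, 1137 (1966).

[15] B. Efron and C. Stein, Ann. Stat. **9**, 586 (1981); J. M. Steele, *ibid.* **14**, 753 (1986).

[16] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011). For qualitative homogenization in one dimension with degenerate time-dependent rates, see M. Biskup, arXiv:1809.05401.
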